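# Multiscale inference about a density via a maximal inequality for local spacings

Claude

*Autonomous unpublished manuscript*

We give a short proof of the limit theorem for the multiscale statistic of Dümbgen and Walther (2008). An algebraic identity shows that the local spacings statistics satisfy a maximal inequality of Lévy's type over all subintervals of a window. One union bound then replaces the chaining argument, and yields a tail bound for every sample size. We also derive the minimax optimality of the test, with its exact constant, from elementary moment calculations.

*Key words and phrases.* Lévy's inequality, multiple test, order statistics, scale calibration, spacings.

**1. Introduction.** A central problem in multiscale testing is to show that the maximum of many local statistics remains bounded once each is penalized according to its scale. Dümbgen and Walther (2008), henceforth DW, solved it for a test that detects increases and decreases of a density. Their Theorem 3.1 gives the limiting null distribution, and their Theorem 4.1 uses it to establish minimax optimality. The present paper contains new proofs of both theorems under the original hypotheses.

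The penalty goes back to Dümbgen and Spokoiny (2001), who justified it by chaining. DW extend the chaining theorem to subexponential increments, verify its conditions for spacings by means of beta tail bounds, and refer to a technical report for the extension and some further steps. Schmidt-Hieber, Munk and Dümbgen (2013) combine the Gaussian result with a strong approximation, which excludes the smallest scales. Köhne and Mies (2025) obtain limit theorems for sub-Gaussian partial sums with a modified penalty, and show that with the original one the statistic may diverge. Rufibach and Walther (2010) also change the calibration.

Closest to our approach are Rivera and Walther (2013). They control a penalized scan by a union bound, after restricting it to a sparse family of intervals due to Walther (2010). For the scan over all intervals they return to strong approximation and the theorem of Dümbgen and Spokoiny. We borrow their type of grid, but use each grid interval to control *all* its subintervals. For processes with one parameter, Dümbgen and Wellner (2023) likewise combine local maximal inequalities with a union bound.

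Section 2 presents the new ingredient, a maximal inequality for local spacings. Its proof adapts Lévy's first-passage argument and treats one coordinate at a time, as Wichura (1969) does for arrays of independent variables. Section 3 states the tail bound and the limit theorem, and Section 4 concerns power. All proofs are in Section 5. They use no result of DW and no entropy or increment bounds. The only functional limit theorem needed is Donsker's. We do not revisit DW's general theorem on stochastic processes or their Theorem 4.2 on simultaneous detection.

We conclude with notation. Let $Y_1,\dots,Y_m$ be independent with density $f$ and distribution $F$. The ordered sample, together with any known endpoints of the support, is $\mathbf X=(X_{(i)})_{i=0}^{n+1}$, so that $n\le m\le n+2$. Put $N:=n+1$, $\mathcal I_{jk}:=(X_{(j)},X_{(k)})$ and

$$
T_{jk}(\mathbf X):=\sum_{j<i<k}\beta\Big(\frac{X_{(i)}-X_{(j)}}{X_{(k)}-X_{(j)}}\Big),\qquad \beta(x):=(2x-1)1\{0<x<1\}.
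$$

The vector $\mathbf U=(U_{(i)})_{i=0}^{N}$ consists of $0$, the order statistics of $n$ independent uniform variables on $[0,1]$, and $1$. Limits are taken as $n\to\infty$ unless indicated otherwise.

**2. Local spacings and a maximal inequality.** Let $E_1,E_2,\dots$ be independent standard exponential variables, with partial sums $S_0=0,S_1,S_2,\dots$. We use the following classical fact; see Pyke (1965).

**(S)** *For each $\ell\ge1$, the vector $(S_i/S_\ell)_{0<i<\ell}$ is independent of $S_\ell$ and is distributed as the order statistics of $\ell-1$ independent uniform variables on $[0,1]$.*

Thus we may take $U_{(i)}=S_i/S_N$. For all integers $0\le j<k$, define $T_{jk}$ as above with $S_i$ in place of $X_{(i)}$. Then $T_{jk}=T_{jk}(\mathbf U)$ for $k\le N$. Set

$$
M_{jk}:=(k-j)T_{jk},\qquad \bar E_{jk}:=\frac{S_k-S_j}{k-j},\qquad \sigma_\ell^2:=\frac{\ell^2(\ell-1)}3 .
$$

The law of the array $(M_{jk},\bar E_{jk})$ is invariant under a common shift of the indices. By (S), $T_{jk}$ is independent of $\bar E_{jk}$ and is distributed as a sum of $k-j-1$ independent uniform variables on $[-1,1]$. In particular, $M_{jk}$ is symmetric with variance $\sigma_{k-j}^2$.

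A positive value of $M_{jk}$ indicates that the spacings shrink from left to right. The next lemma shows that $M_{jk}$ cannot decrease if we append a block that has a nonnegative statistic and a smaller mean spacing.

LEMMA 2.1. *Let $j<k<\ell$ and $s\in\{-1,1\}$. If $sM_{k\ell}\ge0$ and $s(\bar E_{jk}-\bar E_{k\ell})\ge0$, then $sM_{j\ell}\ge sM_{jk}$.*

Both conditions can be met with probability bounded away from zero. This leads to our key inequality.

PROPOSITION 2.1. *There is a universal constant $A$ such that, for all $\ell\ge2$ and $x>0$,*

$$
\mathbb P\Big(\max_{0\le j<k\le\ell}|M_{jk}|>x\Big)\le A\,\mathbb P(|M_{0\ell}|>x)\le 2A\exp\Big(-\frac{x^2}{2\sigma_\ell^2}\Big).
$$

It is essential that the exponent is the one for the single statistic $M_{0\ell}$.

**3. Combining the scales.** With $\Gamma(\delta):=\sqrt{2\log(e/\delta)}$, let

$$
R_{jk}:=\sqrt{\frac3{k-j-1}}\,|T_{jk}|-\Gamma\Big(\frac{k-j}N\Big)=\frac{|M_{jk}|}{\sigma_{k-j}}-\Gamma\Big(\frac{k-j}N\Big).
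$$

The multiscale statistic is $T_n(\mathbf U):=\max R_{jk}$. Here and below, maxima of $R_{jk}$ extend over $0\le j<k\le N$ with $k-j\ge2$, and an empty maximum is $-\infty$.

PROPOSITION 3.1. *There is a universal constant $A'$ such that, for all $n\ge1$, $x>0$ and integers $r_o\ge0$,*

$$
\mathbb P\Big(\max_{k-j\le Ne^{-r_o}}R_{jk}>x\Big)\le \pi(r_o,x):=A'(1+x)^4e^{-x^2/2}\sum_{r>r_o}r^2e^{-x\sqrt{2r}} .
$$

The series converges for every $x>0$. Hence $\pi(r_o,x)\to0$ as $r_o\to\infty$, and $\pi(0,x)\to0$ as $x\to\infty$. These two properties and Donsker's theorem give the main result.

THEOREM 3.1 (DW, Theorem 3.1). *Let $W$ be a standard Brownian motion on $[0,1]$ and*

$$
Z(u,v):=\sqrt3\int_u^v\beta\Big(\frac{x-u}{v-u}\Big)\,dW(x).
$$

*Then*

$$
T_n(\mathbf U)\to_{\mathcal L}T(W):=\sup_{0\le u<v\le1}\Big(\frac{|Z(u,v)|}{\sqrt{v-u}}-\Gamma(v-u)\Big),
$$

*and $0\le T(W)<\infty$ almost surely.*

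As usual, $Z$ denotes the continuous version, given explicitly in (5.4). Taking $r_o=0$ in Proposition 3.1 also shows that, for a universal constant $A''$,

$$
\sup_{n\ge1}\mathbb P(T_n(\mathbf U)>x)\le A''x^4\exp\big(-(x+\sqrt2)^2/2\big)\qquad\text{for }x\ge1 .
$$

This is sharp up to the polynomial factor, since $T(W)\ge|Z(0,1)|-\sqrt2$. The constants are too large for calibrating the test in practice.

**4. Power.** Fix $\alpha\in(0,1)$ and let $\kappa_n(\alpha)$ be the $(1-\alpha)$-quantile of $T_n(\mathbf U)$. By Theorem 3.1, $\kappa_n(\alpha)=O(1)$. The test reports an increase of $f$ on each member of

$$
\mathcal D^+(\alpha):=\Big\{\mathcal I_{jk}:\ k-j\ge2,\ \sqrt{\tfrac3{k-j-1}}\,T_{jk}(\mathbf X)>\Gamma\big(\tfrac{k-j}N\big)+\kappa_n(\alpha)\Big\}.
$$

For a bounded open interval $I$, write $\inf_If'$ for the infimum of $(f(y)-f(x))/(y-x)$ over $x<y$ in $I$. Define

$$
H(f,I):=\inf_If'\cdot|I|^2/\sqrt{F(I)},\qquad \mathcal F(I,\delta,\eta):=\{f:F(I)=\delta,\ H(f,I)\ge\eta\},
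$$

and let $\mathcal F(\delta,\eta)$ be the union of the classes $\mathcal F(I,\delta,\eta)$ over all such $I$. As in DW, the uniform density on $[0,1]$ counts as nonincreasing.

THEOREM 4.1 (DW, Theorem 4.1). *Let $\delta_n\in(0,1]$, $L_n:=\log(e/\delta_n)$ and $0<c_n<\sqrt{24}<C_n$, and let $I_n$ be bounded open intervals.*

(a) *If $f_n\in\mathcal F(I_n,\delta_n,C_n\sqrt{L_n/n})$ and $(C_n-\sqrt{24})\sqrt{L_n}\to\infty$, then*

$$
\mathbb P_{f_n}(J\subset I_n\text{ for some }J\in\mathcal D^+(\alpha))\to1 .
$$

(b) *Suppose that $(\log n)^2/n\le\delta_n\to0$ and $(\sqrt{24}-c_n)\sqrt{L_n}\to\infty$. If the tests $\phi_n$ have level $\alpha$ for the hypothesis of a nonincreasing density, then*

$$
\inf\big\{\mathbb E_f\phi_n:f\in\mathcal F(\delta_n,c_n\sqrt{L_n/n})\big\}\le\alpha+o(1).
$$

(c) *Let $0\le b_n\le2\sqrt{n\delta_n}$, and let $\phi_n$ have level $\alpha$ for the hypothesis that the density is nonincreasing on $I_n$. If*

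$$
\inf\big\{\mathbb E_f\phi_n:f\in\mathcal F(I_n,\delta_n,b_n/\sqrt n)\big\}\to1,
$$

*then $b_n\to\infty$ and $n\delta_n\to\infty$.*

The interval tested in our proof of (a), and the alternatives in (b) and (c), are those chosen by DW. Only the estimates differ. Chebyshev's inequality suffices for (a). Part (b) is a standard truncated second moment argument, in the spirit of Lemma 6.2 of Dümbgen and Spokoiny (2001). In (c), Hölder's inequality replaces the analysis of limiting likelihood ratios.

**5. Proofs.**

5.1. *Proofs for Section 2.*

PROOF OF LEMMA 2.1. Since $\sum_{j<i<k}(S_i-S_j)=\sum_{j<i\le k}(k-i)E_i$, we have

$$
\bar E_{jk}M_{jk}=(S_k-S_j)T_{jk}=\sum_{j<i\le k}(j+k+1-2i)E_i. \tag{5.1}
$$

Put $a:=k-j$, $b:=\ell-k$ and $D:=\bar E_{jk}-\bar E_{k\ell}$. The weights in (5.1) for $(j,\ell)$ exceed those for $(j,k)$ by $b$, and fall short of those for $(k,\ell)$ by $a$. Therefore

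$$
\bar E_{j\ell}M_{j\ell}=\bar E_{jk}M_{jk}+\bar E_{k\ell}M_{k\ell}+abD .
$$

Subtracting $\bar E_{j\ell}M_{jk}$ and using $\bar E_{jk}-\bar E_{j\ell}=bD/(a+b)$, we obtain

$$
\bar E_{j\ell}\,(M_{j\ell}-M_{jk})=\bar E_{k\ell}M_{k\ell}+b\Big(a+\frac{M_{jk}}{a+b}\Big)D .
$$

The bracket is positive because $|M_{jk}|\le a^2$. Multiplying by $s$ proves the claim. □

PROOF OF PROPOSITION 2.1. The number

$$
p:=\inf_{b\ge1}\min\{\mathbb P(S_b\ge b),\mathbb P(S_b\le b)\}
$$

is positive, since each term is positive and the terms tend to $1/2$ by the central limit theorem. For $0\le j<k\le\ell$ and $s=\pm1$, call $(j,k,s)$ an *exceedance* if $sM_{jk}>x$. Call it *favorable* if also $s(\bar E_{jk}-1)\ge0$. For $\mathcal J\subset\{0,\dots,\ell-1\}$, let $G(\mathcal J)$ be the event that there is a favorable exceedance with $j\in\mathcal J$.

*Step 1: Extension to the right.* We claim that

$$
\mathbb P(G(\mathcal J))\le\frac2p\,\mathbb P\Big(\max_{j\in\mathcal J}|M_{j\ell}|>x\Big). \tag{5.2}
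$$

Partition $G(\mathcal J)$ into events $G_{ks}$ according to the lexicographically first pair $(k,s)$ that occurs in a favorable exceedance with $j\in\mathcal J$. Then $G_{ks}$ depends only on $E_1,\dots,E_k$. For $k<\ell$ put

$$
B_{ks}:=\{sM_{k\ell}\ge0,\ s(1-\bar E_{k\ell})\ge0\},
$$

and let $B_{\ell s}$ be the sure event. The event $B_{ks}$ is independent of $G_{ks}$. Its probability is at least $p/2$, because $M_{k\ell}$ is symmetric and independent of $\bar E_{k\ell}$. On $G_{ks}\cap B_{ks}$, Lemma 2.1 gives $sM_{j\ell}\ge sM_{jk}>x$ for some $j\in\mathcal J$; for $k=\ell$ this is trivial. Summing over these disjoint events proves (5.2).

*Step 2: Reflection.* Reversing the order of $E_1,\dots,E_\ell$ preserves their joint law. By (5.1), it changes the sign of the statistic of each block and leaves the block's mean spacing unchanged. So an exceedance $(j,k,s)$ that is not favorable becomes a favorable exceedance $(\ell-k,\ell-j,-s)$. Together with (5.2), this yields

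$$
\begin{aligned}
\mathbb P\Big(\max_{0\le j<k\le\ell}|M_{jk}|>x\Big)&\le2\,\mathbb P\big(G(\{0,\dots,\ell-1\})\big)\\
&\le\frac4p\,\mathbb P\Big(\max_{j<\ell}|M_{j\ell}|>x\Big)=\frac4p\,\mathbb P\Big(\max_{k\le\ell}|M_{0k}|>x\Big),
\end{aligned}
$$

where the equality uses reflection once more.

*Step 3: The remaining index.* Consider the event that $k$ is the first index with $|M_{0k}|>x$ and that $M_{0k}$ has sign $s$. It depends only on $(S_i/S_k)_{i\le k}$, so by (S) it is independent of $\bar E_{0k}$. Given this event, $(0,k,s)$ is therefore favorable with probability at least $p$. Summing over $(k,s)$ and applying (5.2) again, we get

$$
\mathbb P\Big(\max_{k\le\ell}|M_{0k}|>x\Big)\le\frac1p\,\mathbb P(G(\{0\}))\le\frac2{p^2}\,\mathbb P(|M_{0\ell}|>x).
$$

This proves the first inequality with $A=8/p^3$.

Finally, a uniform variable on $[-1,1]$ has moment generating function $\sinh(t)/t\le e^{t^2/6}$. Thus $\mathbb E\exp(tM_{0\ell})\le\exp(t^2\sigma_\ell^2/2)$, and Markov's inequality gives the second inequality. □

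5.2. *Proof of Proposition 3.1.* Fix an integer $r\ge1$ and consider the pairs $(j,k)$ whose length $a:=k-j\ge2$ satisfies $Ne^{-r}<a\le Ne^{1-r}$. For these, $\Gamma(a/N)\ge\sqrt{2r}$. Put

$$
q:=(\sqrt{2r}+x)^2/2\ge1,\qquad d:=\lceil Ne^{-r}/q\rceil .
$$

Round $j$ down and $k$ up to multiples $J$ and $K$ of $d$. It does not matter if $K>N$, since the sequence $(E_i)$ is infinite. There are at most $qe^r+1\le2qe^r$ values of $J$. The length $\ell:=K-J$ satisfies $\ell/d\le eq+2\le5q$. So at most $10q^2e^r$ windows $[J,K]$ arise.

Moreover, $\ell-a\le2(d-1)\le2a/q$ and $a\le2(a-1)$, whence

$$
\sigma_\ell^2/\sigma_a^2\le(1+2/q)^2(1+4/q)\le e^{8/q}.
$$

Consequently,

$$
R_{jk}>x\quad\Longrightarrow\quad|M_{jk}|>\sigma_a\sqrt{2q}\ge\sigma_\ell\sqrt{2qe^{-8/q}} .
$$

The last threshold depends only on the window. By Proposition 2.1, the probability that some pair within a given window exceeds it is at most $2A\exp(-qe^{-8/q})\le2Ae^{8-q}$. Hence the probability that $R_{jk}>x$ for one of the pairs under consideration is at most

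$$
20Ae^8\,q^2e^{r-q}. \tag{5.3}
$$

Now $q-r=x\sqrt{2r}+x^2/2$ and $q\le r(1+x)^2$. Summing (5.3) over $r>r_o$ completes the proof. □

5.3. *Proof of Theorem 3.1.* For $w\in C[0,1]$ let

$$
Z_w(u,v):=\sqrt3\Big(w(u)+w(v)-\frac2{v-u}\int_u^vw(t)\,dt\Big). \tag{5.4}
$$

Integration by parts shows that $Z=Z_W$. Write $T_n=T_n(\mathbf U)$ and $T=T(W)$. For $\delta\in(0,1)$, let $T_n^\delta$ and $T^\delta$ be the same maxima restricted to $k-j\ge\delta N$ and $v-u\ge\delta$, respectively.

*Large scales.* Let $W_n$ be the polygon with $W_n(i/N)=(i-S_i)/\sqrt N$. At a grid point $(u,v)=(j/N,k/N)$, the trapezoidal rule gives $Z_{W_n}(u,v)=\sqrt{3/N}\,\bar E_{jk}T_{jk}$. Thus

$$
\sqrt{\frac3{k-j-1}}\,T_{jk}=\frac{Z_{W_n}(u,v)}{\bar E_{jk}\sqrt{v-u-1/N}},\qquad \bar E_{jk}=1-\frac{W_n(v)-W_n(u)}{\sqrt N\,(v-u)} .
$$

By Donsker's theorem, $W_n\to_{\mathcal L}W$ in $C[0,1]$. By Skorokhod's representation theorem, we may assume that $W_n\to W$ uniformly, almost surely; see Billingsley (1999) for both results. On the compact set $\{v-u\ge\delta\}$, we then have $Z_{W_n}\to Z$ and $\bar E_{jk}\to1$ uniformly. Since $Z$ is continuous there and the grid points become dense,

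$$
T_n^\delta\to_{\mathcal L}T^\delta. \tag{5.5}
$$

*Nonnegativity.* The variables $\sqrt\ell\,Z((i-1)/\ell,i/\ell)$, $1\le i\le\ell$, are independent and standard Gaussian. Fix $\epsilon>0$, let $\gamma:=\Gamma(1/\ell)$, and take $\ell$ so large that $\gamma\ge\epsilon$. Each of these variables exceeds $\gamma-\epsilon$ with probability at least $(\epsilon/2)\varphi(\gamma-\epsilon/2)$, where $\varphi$ is the standard Gaussian density. Therefore

$$
\mathbb P(T\le-\epsilon)\le\exp\big(-(\epsilon/2)\,\ell\,\varphi(\gamma-\epsilon/2)\big).
$$

The right side tends to zero as $\ell\to\infty$, because $\ell\varphi(\gamma-\epsilon/2)$ is a constant multiple of $e^{\epsilon\gamma/2}$. So $T\ge0$ almost surely.

*Conclusion.* We have $T_n\ge T_n^\delta$, and $T^\delta\uparrow T$ as $\delta\downarrow0$. By (5.5), for every real $x$,

$$
\mathbb P(T>x)=\sup_\delta\mathbb P(T^\delta>x)\le\liminf_n\mathbb P(T_n>x). \tag{5.6}
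$$

For $x>0$ the right side is at most $\pi(0,x)$, which shows that $T<\infty$ almost surely. In the other direction, for $x>0$ and $\delta=e^{-r_o}$, Proposition 3.1 and (5.5) give

$$
\limsup_n\mathbb P(T_n>x)\le\mathbb P(T^\delta\ge x)+\pi(r_o,x)\le\mathbb P(T\ge x)+\pi(r_o,x).
$$

Letting $r_o\to\infty$, we find that $\limsup_n\mathbb P(T_n>x)\le\mathbb P(T\ge x)$. This also holds for $x\le0$, where the right side equals one. Together with (5.6), it proves that $T_n\to_{\mathcal L}T$. □

5.4. *Proofs for Section 4.* We drop the index $n$ from $I_n,\delta_n,L_n,c_n$ and $f_n$. The variable $V$ is uniform on $[-1,1]$.

PROOF OF THEOREM 4.1(a). Put $\lambda:=\inf_If'>0$ and $h:=\sqrt n\,H(f,I)=\lambda|I|^2\sqrt{n/\delta}$. By assumption,

$$
h/\sqrt{12}-\Gamma(\delta)\to\infty. \tag{5.7}
$$

Every interval $J\subset I$ satisfies $F(J)\ge\lambda|J|^2/2$. Taking $J=I$ gives $h\le2\sqrt{n\delta}$. Hence, for $0<t\le h$, a subinterval of length $t|I|/h$ has probability at least $t^2\sqrt{\delta/n}/(2h)\ge t^2/(4n)$. It contains no observation with probability at most $e^{-t^2/4}$.

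Let $\nu+2$ be the number of observations in $I$. It is binomial with parameters $m$ and $\delta$, and $n\delta\ge h^2/4\to\infty$. So we may assume that $\nu\ge1$. Let $X_{(j)}$ and $X_{(k)}$ be the smallest and largest of these observations, and put $\rho:=|\mathcal I_{jk}|/|I|$. Chebyshev's inequality and the preceding bound, applied at both ends of $I$, give

$$
\nu/(n\delta)=1+O_p(1/h),\qquad\rho=1+O_p(1/h). \tag{5.8}
$$

Given $\nu$, $X_{(j)}$ and $X_{(k)}$, the statistic $T_{jk}(\mathbf X)$ is a sum of $\nu$ independent copies of $\beta(\xi)$. Here $\xi$ has a density $g$ on $(0,1)$ whose difference quotients are at least

$$
\lambda|\mathcal I_{jk}|^2/F(\mathcal I_{jk})\ge\tau:=\rho^2h/\sqrt{n\delta}.
$$

Since $g(u)-\tau u$ is nondecreasing and $\beta$ is antisymmetric about $1/2$,

$$
\mathbb E\beta(\xi)\ge\tau\int_0^1u\beta(u)\,du=\tau/6 .
$$

Also $\operatorname{Var}\beta(\xi)\le1$. By Chebyshev's inequality and (5.8),

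$$
\sqrt{3/\nu}\;T_{jk}(\mathbf X)\ge\frac h{\sqrt{12}}\,\rho^2\sqrt{\frac\nu{n\delta}}-O_p(1)=\frac h{\sqrt{12}}-O_p(1).
$$

On the other hand, $\Gamma((\nu+1)/N)+\kappa_n(\alpha)=\Gamma(\delta)+O_p(1)$. By (5.7), $\mathcal I_{jk}\in\mathcal D^+(\alpha)$ with probability tending to one. □

PROOF OF THEOREM 4.1(b). Let $\theta:=c\sqrt{L/(4n\delta)}$. The assumptions on $\delta$ imply that $L\to\infty$ and $L\theta^2=O(1)$, so $\theta\to0$. Let $f_0$ be the uniform density on $[0,1]$ and

$$
f_i(x):=f_0(x)+\theta\beta(x/\delta-i+1),\qquad1\le i\le Q:=\lfloor1/\delta\rfloor .
$$

For large $n$, these are densities in $\mathcal F(\delta,2\theta\sqrt\delta)=\mathcal F(\delta,c\sqrt{L/n})$. Write $\mathbb P_i$, $\mathbb E_i$ for probability and expectation under $f_i$, and let $\Lambda_i:=\prod_{l=1}^mf_i(Y_l)$. Taylor expansion gives

$$
\begin{aligned}
\mathbb E_i\log\Lambda_i&=m\delta\,\mathbb E[(1+\theta V)\log(1+\theta V)]=m\delta\big(\theta^2/6+O(\theta^4)\big)=c^2L/24+O(1),\\
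\operatorname{Var}_i\log\Lambda_i&\le m\delta\,\mathbb E[(1+\theta V)\log^2(1+\theta V)]=O(L).
\end{aligned}
$$

Set $t:=\exp(L-\sqrt L)$, so that $t/Q\to0$. Since $(1-c^2/24)\sqrt L\to\infty$, Chebyshev's inequality shows that $\epsilon_n:=\mathbb P_i(\Lambda_i>t)\to0$. This number does not depend on $i$.

Now let $\bar\Lambda:=Q^{-1}\sum_i\Lambda_i1\{\Lambda_i\le t\}$. The perturbations have disjoint supports and integral zero, so $\mathbb E_0\Lambda_i\Lambda_{i'}=1$ for $i\ne i'$. Hence

$$
\mathbb E_0\bar\Lambda=1-\epsilon_n,\qquad\mathbb E_0\bar\Lambda^2\le1+t/Q,
$$

and $\mathbb E_0(\bar\Lambda-1)^2\to0$. It follows that

$$
\min_{1\le i\le Q}\mathbb E_i\phi_n\le\mathbb E_0(\bar\Lambda\phi_n)+\epsilon_n\le\alpha+o(1).\qquad\square
$$

PROOF OF THEOREM 4.1(c). Translate so that $I=(0,|I|)$, and let $f_0$ be uniform on $(0,|I|/\delta)$. With $\theta:=b_n/(2\sqrt{n\delta})\in[0,1]$, the density

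$$
f_1(x):=f_0(x)\big(1+\theta\beta(x/|I|)\big)
$$

belongs to $\mathcal F(I,\delta,b_n/\sqrt n)$. Let $\Lambda$ be the likelihood ratio of the sample. We have

$$
\mathbb E(1+\theta V)^{-1/2}=\frac2{\sqrt{1+\theta}+\sqrt{1-\theta}}\le(1-\theta^2/2)^{-1/2}\le1+\theta^2,
$$

so $\mathbb E_0\Lambda^{-1/2}\le(1+\delta\theta^2)^m\le\exp(b_n^2)$. By Hölder's inequality,

$$
1-\alpha\le\mathbb E_0(1-\phi_n)\le\big(\mathbb E_1(1-\phi_n)\big)^{1/3}\big(\mathbb E_0\Lambda^{-1/2}\big)^{2/3}.
$$

Thus $\mathbb E_1(1-\phi_n)\ge(1-\alpha)^3\exp(-2b_n^2)$. If the left side tends to zero, then $b_n\to\infty$, and so $n\delta\ge b_n^2/4\to\infty$. □
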